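\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage,parskip,amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\numberwithin{equation}{section}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Span}{span}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\vw}{\mathbf{w}}
\newcommand{\vh}{\mathbf{h}}
\newcommand{\vg}{\mathbf{g}}
\newcommand{\Rdist}{\mathtt{R}}
\newcommand{\symdif}{\mathbin{\triangle}}

\title{Memoryless Dynamic Contention Resolution for Matroids}
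\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Feldman, Kehne, Levin, and Sarkar recently defined \emph{Dynamic Contention Resolution Schemes} (DCRSs). Their main theorem gives every matroid a monotone $(b,1-b-\eps)$-balanced DCRS with recourse $O(\eps^{-3}\log\rank)$, and with recourse $O(\eps^{-1})$ on increasing inputs. The proof maintains a chain of flats, rebuilds parts of it from time to time, and amortizes the cost of rebuilding.

We give a short, self-contained proof in which nothing is maintained or rebuilt. At each step we run the greedy algorithm from scratch, with random priorities whose distribution depends only on the current fractional point. The resulting theorem is also stronger. The balance is $(1-\ee^{-b})/b-\eps$, which is within $\eps$ of the best possible even offline. The recourse is $O(\eps^{-2}\log\rank)$, and this bound holds in expectation at every step.
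\end{abstract}

\section{Introduction}

A low-recourse algorithm keeps a good solution to a changing instance while editing that solution as little as it can. For packing and covering problems, Bhattacharya, Buchbinder, Levin, and Saranurak \cite{BBLS23} showed how to do this fractionally. What remains is to round a slowly moving fractional point to a slowly changing feasible set.

Feldman, Kehne, Levin, and Sarkar \cite{FKLS26} proposed a general tool for this task, modeled on the contention resolution schemes (CRSs) of Chekuri, Vondr\'ak, and Zenklusen \cite{CVZ14}. At time $t$, a \emph{$(b,c,z)$-DCRS} sees a point $\vx^t$ in $b$ times the constraint polytope and a sample $R^t$ of this point, and it selects a feasible set $I^t\subseteq R^t$. Each sampled element must be selected with probability at least $c$ (the \emph{balance}). In expectation, the outputs may change at most $z$ times as much as the samples do (the \emph{recourse}).

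The main theorem of their paper \cite[Theorem 3.1]{FKLS26} states that for all $b\in(0,1)$ and $\eps>0$, each matroid $\cM$ has a monotone $(b,\,1-b-\eps,\,O(\eps^{-3}\log\rank(\cM)))$-DCRS, whose recourse drops to $O(\eps^{-1})$ when the points $\vx^t$ increase coordinate-wise. The purpose of this paper is to prove that theorem more simply.

\subsection{Our Results}

\begin{theorem}[Matroid DCRS, informal version of Theorem~\ref{thm:main}]\label{thm:informal}
For all $b\in(0,1]$ and $\eps>0$, each matroid $\cM$ has a monotone $\big(b,\,\frac{1-\ee^{-b}}{b}-\eps,\,O(\eps^{-2}\log\rank(\cM))\big)$-DCRS. The same scheme has recourse $O(\eps^{-1})$ on coordinate-wise increasing inputs.
\end{theorem}

Since $(1-\ee^{-b})/b\ge 1-b/2$, this implies the theorem of Feldman et al. No CRS for general matroids has balance above $(1-\ee^{-b})/b$, even offline \cite{CVZ14}.

Our scheme is \emph{memoryless}: $I^t$ is determined by $\vx^t$, $R^t$, and random numbers drawn once at the start. The matroid scheme of \cite{FKLS26} needs no coins of its own, but the definition of a DCRS permits them, and the partition matroid and knapsack schemes of that paper use them. Those two schemes are separate results, which we do not revisit.

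\subsection{Implications}

Table~\ref{tab} compares the guarantees for rounding points of the unscaled polytope. Its second row comes from the same proof with a different correlation gap bound plugged in.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|c|c|}
\hline
 & \multicolumn{2}{c|}{\textbf{\cite{FKLS26}}} & \multicolumn{2}{c|}{\textbf{This paper}}\\
\hline
\textbf{Constraint} & Balance & Recourse & Balance & Recourse\\
\hline\hline
Matroid & $\frac14-\eps$ & $O(\eps^{-3}\log r)$ & $1-\ee^{-1}-\eps$ & $O(\eps^{-2}\log r)$\\
\hline
$k$-fold union & $1-O(\sqrt{\log (k)/k})$ & $O((k/\log k)^{3/2}\log r)$ & $1-O(1/\sqrt{k})$ & $O(k\log r)$\\
\hline
\end{tabular}
\caption{DCRSs with $b=1$ for matroids of rank $r$ (Theorems~\ref{thm:main} and~\ref{thm:kfold}).}\label{tab}
\end{table}

Because the scheme is monotone, it can be used in the reduction from dynamic optimization to DCRSs in \cite[Section 7]{FKLS26}. For linear objectives over a matroid, the approximation factor given by that reduction rises from $1/4-\eps$ to $1-\ee^{-1}-\eps$.

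\subsection{Techniques and Outline}

The proof in \cite{FKLS26}, which is the only earlier one we know, makes the chain decomposition of Feldman, Svensson, and Zenklusen \cite{FSZ16} dynamic. It stores a basis and a piece of the output for each level, promotes elements between levels, and resets a suffix of the chain when a level becomes too large. The analysis then has to establish termination and four invariants, charge the resets to decreases of $\vx$ through a recurrence over the levels, and convert changes of the chain into changes of the output. Our proof has none of these steps.

We give each element $e$ a real \emph{height} $h_e\ge0$, draw its priority uniformly from $[h_e,h_e+1)$, and run greedy on the sample. Let $q_e$ be the probability that $e$ is selected when it is sampled. Raising one element can only hurt the others, so there is a least vector of heights satisfying
\[
q_e\ \ge\ \gamma-\eta h_e\qquad\text{for all } e,
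\]
and this vector increases with $\vx$. Here $\gamma$ is roughly the balance we want, and $\eta>0$ is small.

The main idea is the term $\eta h_e$: \emph{an element must give up selection probability in order to rise.} When $\vx$ increases, no $q_e$ goes up, and an element that rises by $\Delta$ loses at least $\eta\Delta$. On the other hand, greedy returns a basis of the sample, so the expected size of its output does not go down. The total loss is therefore at most the mass added to $\vx$. Hence the heights, weighted by $\vx$, move at most $1/\eta$ times as far as $\vx$ does, and this bounds the recourse.

The price in balance is $\eta$ times the largest height. The mass above height $i$ decays geometrically in $i$, so all heights are logarithmic in the rank, and an inverse logarithmic $\eta$ suffices.

Section~\ref{sec:prelim} gives the definitions and proves two standard facts. Section~\ref{sec:matroid} proves the theorem. The appendices are not needed for it: Appendix~\ref{sec:kfold} treats $k$-fold unions, and Appendix~\ref{sec:poly} gives a polynomial-time version.

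\subsection{Other Related Work}

Most of our ingredients have precedents. Chekuri et al.\ \cite{CVZ14} obtain the optimal offline balance from the correlation gap, using LP duality to find a distribution over greedy orders. Dughmi, Kempe, and Qiang \cite{DKQ19} show that greedy with independent random scores can implement any feasible selection probabilities in a matroid. Kumabe and Yoshida \cite{KY23} make Kruskal's algorithm stable under changes of the weights by drawing each weight from an interval and coupling the draws; Lemma~\ref{lem:step} is essentially their argument. Geometric decay of the levels of a chain appears in \cite{FSZ26,FKLS26}, and our increase-only bound sums this decay just as \cite{FKLS26} does.

Least heights are analogous to least equilibrium prices for substitute goods \cite{GS99}. Monotone loads and prices have been used to bound recourse under arrivals for bipartite matching \cite{BHR18} and matroid intersection \cite{BGHKS24}. The principle that monotonicity and a conserved sum together give $\ell_1$ stability is familiar from Crandall and Tartar \cite{CT80}. Our contribution is the height-dependent target, which makes this principle apply to contention resolution (Lemma~\ref{lem:stable}).

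\section{Preliminaries}\label{sec:prelim}

\paragraph{Basic Notation.}
Let $\cM$ be a matroid of rank $r\ge1$ on a ground set $\cN$ of size $n$. We write $\vx(S)=\sum_{e\in S}x_e$ and compare vectors coordinate-wise. The matroid polytope is $P_\cM=\{\vx\ge0:\vx(S)\le\rank(S)\text{ for all }S\subseteq\cN\}$. The random set $\Rdist(\vx)$ contains each $e$ independently with probability $x_e$. Loops are never sampled from a point of $P_\cM$, so we assume there are none. Define
\[
F(\vx):=\E[\rank(\Rdist(\vx))],
\]
which is multilinear and nondecreasing. For a fixed $b\in(0,1]$, let $\kappa:=(1-\ee^{-b})/b$. The Taylor bounds $1-b/2\le\kappa\le 1-b/2+b^2/6$ give
\begin{equation}\label{eq:kappa}
1-b/2\ \le\ \kappa\ \le\ 1-b/3 .
\end{equation}

\paragraph{Time-Correlated Samplers.}
As in \cite{FKLS26}, the adversary is oblivious. The points $\vx^1,\dots,\vx^T$ are fixed in advance, and the \emph{active sets} $R^1,\dots,R^T$ are generated independently of the scheme's coins. Each $R^t$ is distributed as $\Rdist(\vx^t)$. We allow any correlation across time, which covers all the time-correlated samplers of \cite{FKLS26}. Set $\vx^0=0$ and $R^0=I^0=\varnothing$. Since $|x^t_e-x^{t-1}_e|\le\Pr(e\in R^t\symdif R^{t-1})$,
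\begin{equation}\label{eq:sampler}
\|\vx^t-\vx^{t-1}\|_1\ \le\ \E|R^t\symdif R^{t-1}| .
\end{equation}

\paragraph{Dynamic Contention Resolution Schemes.}
We state the definition for matroids only.

\begin{definition}[DCRS \cite{FKLS26}]\label{def:dcrs}
A \emph{$(b,c,z)$-DCRS} for $\cM$ is a possibly randomized online algorithm that, on receiving $\vx^t\in b\cdot P_\cM$ and $R^t$, returns a set $I^t\subseteq R^t$ such that:
\begin{enumerate}
\item $I^t$ is independent;
\item $\Pr(e\in I^t)\ge c\,x^t_e$ for all $e$ and $t$;
\item $\sum_t\E|I^t\symdif I^{t-1}|\le z\sum_t\E|R^t\symdif R^{t-1}|$.
\end{enumerate}
It is \emph{monotone} if, for any fixed $\vx^1,\dots,\vx^t$ and $R^1,\dots,R^{t-1}$ and any $e\in A\subseteq B$, the element $e$ is at least as likely to be in $I^t$ on input $R^t=A$ as on input $R^t=B$.
\end{definition}

\paragraph{Two Standard Facts.}
The \emph{greedy algorithm} scans a list of distinct elements and selects each one that is not spanned by its predecessors. The elements it selects from any prefix form a basis of that prefix.

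\begin{lemma}\label{lem:greedy}
Inserting an element anywhere in the list, or deleting one, changes the greedy output by at most two elements.
\end{lemma}
\begin{proof}
By symmetry, consider an insertion. Rejected elements stay rejected, so only the new element can enter the output. The size of the output is the rank of the list, which does not decrease. So at most one element leaves.
\end{proof}

The second fact is the correlation gap bound for the rank function \cite{CCPV07,CVZ14}.

\begin{lemma}\label{lem:gap}
If $\vx\in b\cdot P_\cM$, then $F(\vx)\ge\kappa\|\vx\|_1$.
\end{lemma}
\begin{proof}
Let $\vy=\vx/b\in P_\cM$ and $\phi(s)=F(s\vy)$ for $s\in[0,b]$. With $R\sim\Rdist(s\vy)$,
\[
\phi'(s)=\sum_e y_e\Pr\big(e\notin\Span(R\setminus\{e\})\big)\ \ge\ \|\vy\|_1-\E[\vy(\Span(R))]\ \ge\ \|\vy\|_1-\phi(s).
\]
Thus $(\ee^s\phi(s))'\ge\ee^s\|\vy\|_1$. As $\phi(0)=0$, integration gives $\phi(b)\ge(1-\ee^{-b})\|\vy\|_1=\kappa\|\vx\|_1$.
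\end{proof}

\section{DCRS for Matroid Constraints}\label{sec:matroid}

We now prove the main theorem. We write $\log(2r)$ so that the bound makes sense for $r=1$.

\begin{theorem}[Matroid DCRS]\label{thm:main}
Let $b\in(0,1]$ and $\eps\in(0,1)$. Each matroid of rank $r$ has a monotone $(b,\,\frac{1-\ee^{-b}}{b}-\eps,\,z)$-DCRS with $z=O(\eps^{-2}\log(2r))$. Moreover, $\E|I^t\symdif I^{t-1}|\le z\,\E|R^t\symdif R^{t-1}|$ for every $t$. On inputs with $\vx^1\le\dots\le\vx^T$, the same scheme has recourse at most $2+8/\eps$.
\end{theorem}

The scheme has parameters $\delta,\eta\in(0,1)$, which we choose in Section~\ref{sec:params}. Put $\gamma:=(1-\delta)\kappa$.

\subsection{The Fully Dynamic Scheme}

Draw independent \emph{offsets} $\theta_e$ uniformly from $[0,1)$. Given \emph{heights} $\vh\in\mathbb{R}_{\ge0}^\cN$, define the \emph{priority} of $e$ by
\[
p_e(\vh):=\text{the unique point of }\theta_e+\mathbb{Z}\text{ in }[h_e,h_e+1).
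\]
The priorities are independent, $p_e(\vh)$ is uniform on $[h_e,h_e+1)$, and almost surely there are no ties. Moving $h_e$ to $h'_e$ changes the priority only if $\theta_e+\mathbb{Z}$ has a point between them, so
\begin{equation}\label{eq:couple}
\Pr\big(p_e(\vh)\ne p_e(\vh')\big)\ \le\ |h_e-h'_e| .
\end{equation}

Suppose greedy scans $R\sim\Rdist(\vx)$ in order of decreasing priority, and let $I$ be its output. Define
\[
q_e(\vx,\vh):=\Pr\Big(e\notin\Span\{f\in R: p_f(\vh)>p_e(\vh)\}\Big),
\]
where the probability is over $R$ and the offsets. This event is independent of whether $e\in R$, and $I$ is a basis of $R$. Therefore
\begin{equation}\label{eq:conserve}
\Pr(e\in I)=x_e\,q_e(\vx,\vh)\qquad\text{and}\qquad\sum_e x_e\,q_e(\vx,\vh)=F(\vx).
\end{equation}

\begin{observation}\label{obs:q}
The function $q_e(\vx,\vh)$ is nonincreasing in $\vx$ and in each $h_f$ with $f\neq e$. Also, $|q_e(\vx,\vh)-q_e(\vx,\vh')|\le\|\vh-\vh'\|_1$.
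\end{observation}
\begin{proof}
Enlarging $R$ or raising the priority of another element can only enlarge the set of active elements ahead of $e$. The second claim follows from \eqref{eq:couple} and a union bound.
\end{proof}

Call $\vh\ge0$ \emph{admissible} for $\vx$ if
\begin{equation}\label{eq:adm}
q_e(\vx,\vh)\ \ge\ \gamma-\eta h_e\qquad\text{for every }e\in\cN .
\end{equation}

\begin{lemma}\label{lem:least}
Each $\vx\in[0,1]^\cN$ has a coordinate-wise least admissible vector $\vh(\vx)$. Furthermore:
\begin{enumerate}
\item[(a)] if $h_e(\vx)>0$, then $q_e(\vx,\vh(\vx))=\gamma-\eta h_e(\vx)$;
\item[(b)] if $\vx\le\vy$, then $\vh(\vx)\le\vh(\vy)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use Observation~\ref{obs:q} throughout. The vector with all entries $1/\eta$ is admissible, so we may define $h_e:=\inf\{g_e:\vg\text{ is admissible for }\vx\}$. Fix $e$ and an admissible $\vg$. Lowering $g_f$ to $h_f$ for all $f\ne e$ preserves the inequality \eqref{eq:adm} for $e$. Since $g_e$ can be taken arbitrarily close to $h_e$, continuity shows that $\vh$ satisfies this inequality too. Hence $\vh$ is admissible, and it is least by construction.

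For (a), suppose $h_e>0$ and the inequality for $e$ is strict. A small decrease of $h_e$ preserves it and can only help the other elements, which contradicts minimality. For (b), note that $\vh(\vy)$ is admissible for $\vx$.
\end{proof}

Algorithm~\ref{alg} runs greedy with these heights. Its output is always an independent subset of $R^t$. Note that $\vh(\vx)$ is a deterministic function of $\vx$; it does not depend on the offsets that were drawn. From now on we abbreviate $q_e(\vx):=q_e(\vx,\vh(\vx))$.

\begin{algorithm}[ht]
\caption{\textsc{MemorylessDCRS}}\label{alg}
\begin{algorithmic}[1]
\State Draw the offsets $\theta_e$, $e\in\cN$.
\For{$t=1,\dots,T$}
\State Run greedy on $R^t$ in decreasing order of $p_e(\vh(\vx^t))$, and output the result as $I^t$.
\EndFor
\end{algorithmic}
\end{algorithm}

\subsection{Balance}

By \eqref{eq:adm}, it is enough to bound the heights. Fix $\vx\in b\cdot P_\cM$, and let $N_i:=\{e:h_e(\vx)>i\}$ for $i=0,1,2,\dots$. Elements of $N_{i+1}$ have priority above $i+1$, and elements outside $N_i$ have priority below $i+1$. Thus
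\begin{equation}\label{eq:ahead}
\text{only elements of $N_i$ can be ahead of an element of $N_{i+1}$.}
\end{equation}

\begin{lemma}\label{lem:decay}
For every integer $i\ge0$, we have $\vx(N_i)\le(1-\delta)^i\|\vx\|_1$.
\end{lemma}
\begin{proof}
Let $I$ be the output on $R\sim\Rdist(\vx)$. By \eqref{eq:ahead}, the set $I\cap N_i$ spans $R\cap N_{i+1}$. Hence
\[
\kappa\,\vx(N_{i+1})\ \le\ \E[\rank(R\cap N_{i+1})]\ \le\ \E|I\cap N_i|\ =\ \sum_{e\in N_i}x_e\,q_e(\vx)\ \le\ \gamma\,\vx(N_i).
\]
The first inequality is Lemma~\ref{lem:gap} for $\vx$ restricted to $N_{i+1}$, and the last is Lemma~\ref{lem:least}(a). Since $\gamma/\kappa=1-\delta$, the lemma follows by induction.
\end{proof}

\begin{proposition}\label{prop:balance}
Algorithm~\ref{alg} has balance at least $\gamma-\eta\ell$, where $\ell:=1+\lceil\delta^{-1}\ln(3r)\rceil$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:decay} and \eqref{eq:kappa},
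\begin{equation}\label{eq:top}
\vx(N_{\ell-1})\ \le\ (1-\delta)^{\ell-1}\,br\ \le\ b/3\ \le\ 1-\kappa .
\end{equation}
Suppose some $e$ lies in $N_\ell$. By \eqref{eq:ahead} and a union bound, with probability at least $\kappa$ there is no active element ahead of $e$. As $e$ is not a loop, $q_e(\vx)\ge\kappa>\gamma$, contradicting Lemma~\ref{lem:least}(a). So all heights are at most $\ell$, and the claim follows from \eqref{eq:conserve} and \eqref{eq:adm}.
\end{proof}

\subsection{Recourse}

We measure the movement of the heights by
\[
D(\vx,\vy):=\sum_e\min(x_e,y_e)\,\big|h_e(\vx)-h_e(\vy)\big| .
\]

\begin{lemma}\label{lem:step}
For every $t$, we have $\E|I^t\symdif I^{t-1}|\le2\,\E|R^t\symdif R^{t-1}|+4D(\vx^{t-1},\vx^t)$.
\end{lemma}
\begin{proof}
Let $C$ be the set of elements of $R^{t-1}\cap R^t$ whose priority changes at time $t$. The list scanned at time $t-1$ can be turned into the list scanned at time $t$ by $|R^t\symdif R^{t-1}|+2|C|$ insertions and deletions. By Lemma~\ref{lem:greedy}, each changes the output by at most two elements. The active sets are independent of the offsets, and $\Pr(e\in R^{t-1}\cap R^t)\le\min(x_e^{t-1},x_e^t)$. So \eqref{eq:couple} gives $\E|C|\le D(\vx^{t-1},\vx^t)$.
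\end{proof}

The next lemma is the reason for the term $\eta h_e$ in \eqref{eq:adm}.

\begin{lemma}\label{lem:stable}
For all $\vx,\vy\in[0,1]^\cN$, we have $D(\vx,\vy)\le\|\vx-\vy\|_1/\eta$.
\end{lemma}
\begin{proof}
First let $\vx\le\vy$, so that $\vh(\vx)\le\vh(\vy)$. We claim that for every $e$,
\begin{equation}\label{eq:pay}
\eta\,\big(h_e(\vy)-h_e(\vx)\big)\ \le\ q_e(\vx)-q_e(\vy).
\end{equation}
If $h_e(\vy)=h_e(\vx)$, this follows from Observation~\ref{obs:q}. Otherwise $h_e(\vy)>0$, so $q_e(\vy)=\gamma-\eta h_e(\vy)$ by Lemma~\ref{lem:least}(a). Subtracting this from $q_e(\vx)\ge\gamma-\eta h_e(\vx)$ proves the claim.

Multiply \eqref{eq:pay} by $x_e$ and sum over $e$. By \eqref{eq:conserve} and $F(\vx)\le F(\vy)$,
\[
\eta\,D(\vx,\vy)\ \le\ \sum_e x_e\big(q_e(\vx)-q_e(\vy)\big)\ =\ F(\vx)-F(\vy)+\sum_e(y_e-x_e)\,q_e(\vy)\ \le\ \|\vy-\vx\|_1 .
\]
For general $\vx$ and $\vy$, let $\vw$ be their coordinate-wise minimum. By the triangle inequality and the case just proved,
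\[
D(\vx,\vy)\ \le\ D(\vw,\vx)+D(\vw,\vy)\ \le\ \frac{\|\vx-\vw\|_1+\|\vy-\vw\|_1}{\eta}\ =\ \frac{\|\vx-\vy\|_1}{\eta}.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:recourse}
Algorithm~\ref{alg} satisfies $\E|I^t\symdif I^{t-1}|\le(2+4/\eta)\,\E|R^t\symdif R^{t-1}|$ for every $t$. If $\vx^1\le\dots\le\vx^T$, its recourse is at most $2+4/\delta$.
\end{proposition}
\begin{proof}
The first claim combines Lemmas~\ref{lem:step} and~\ref{lem:stable} with \eqref{eq:sampler}. If the points only increase, then so do the heights, and their changes telescope. Taking the sets $N_i$ for the final point $\vx^T$ and applying Lemma~\ref{lem:decay},
\begin{equation}\label{eq:inc}
\sum_t D(\vx^{t-1},\vx^t)\ \le\ \sum_e x^T_e\,h_e(\vx^T)\ \le\ \sum_{i\ge0}\vx^T(N_i)\ \le\ \frac{\|\vx^T\|_1}{\delta}\ =\ \frac1\delta\sum_t\|\vx^t-\vx^{t-1}\|_1 .
\end{equation}
The second claim now follows from Lemma~\ref{lem:step} and \eqref{eq:sampler}.
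\end{proof}

\subsection{Monotonicity}

\begin{proposition}\label{prop:mono}
Algorithm~\ref{alg} is monotone.
\end{proposition}
\begin{proof}
Fix the offsets. The priorities at time $t$ do not depend on $R^t$. If $e\in A\subseteq B$ and $e$ is not spanned by its predecessors in $B$, then it is not spanned by its predecessors in $A$.
\end{proof}

\subsection{Setting the Parameters}\label{sec:params}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\delta=\eps/2$ and $\eta=\delta/\ell$; recall that $\ell$ depends only on $\delta$ and $r$. By Proposition~\ref{prop:balance}, the balance is at least $(1-\delta)\kappa-\delta\ge\kappa-\eps$. By Proposition~\ref{prop:recourse}, the recourse at each step is at most $2+4\ell/\delta=O(\eps^{-2}\log(2r))$, and the recourse on increasing inputs is at most $2+8/\eps$. Proposition~\ref{prop:mono} gives monotonicity.
\end{proof}

\appendix

\section{DCRS for \texorpdfstring{$k$}{k}-Fold Union Matroids}\label{sec:kfold}

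A matroid $\cM$ is a \emph{$k$-fold union} if its independent sets are the unions of $k$ independent sets of some fixed matroid. Chekuri, Song, and Zhang \cite{CSZ24} proved that in this case every $\vx\in P_\cM$ satisfies
\begin{equation}\label{eq:csz}
F(\vx)\ \ge\ \Big(1-\frac{k^k\ee^{-k}}{k!}\Big)\|\vx\|_1\ \ge\ \Big(1-\frac1{\sqrt{2\pi k}}\Big)\|\vx\|_1 .
\end{equation}
Feldman et al.\ design a separate algorithm for these matroids. Our proof can use \eqref{eq:csz} directly.

\begin{theorem}\label{thm:kfold}
For $\eps\in(0,1)$, each $k$-fold union of rank $r$ has a monotone $(1,\,1-1/\sqrt{2\pi k}-\eps,\,O(\eps^{-2}\log(2r)))$-DCRS. Its recourse on increasing inputs is $O(\eps^{-1})$.
\end{theorem}
\begin{proof}
There are no loops, so every set of at most $k$ elements is independent. If $r<k$, then $\cN$ is independent and we output $R^t$. Otherwise, repeat Section~\ref{sec:matroid} with $b=1$, $\kappa=1-1/\sqrt{2\pi k}$, and
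\[
\ell=1+\big\lceil\delta^{-1}\ln(r\sqrt{2\pi k})\big\rceil=O(\delta^{-1}\log(2r)).
\]
The value of $\kappa$ was used in only two places. One is Lemma~\ref{lem:gap}, which \eqref{eq:csz} replaces. The other is the bound $(1-\delta)^{\ell-1}br\le1-\kappa$ in \eqref{eq:top}, which holds for the new $\ell$.
\end{proof}

For $k\ge2$, the choice $\eps=1/\sqrt k$ gives the entry in Table~\ref{tab}.

\section{Matroid DCRSs in Polynomial Time}\label{sec:poly}

Like \cite[Theorem 3.1]{FKLS26}, Theorem~\ref{thm:main} uses exact probabilities and makes no claim about running time. Here we give an efficient version. It keeps the bounds on total recourse, but gives up memorylessness and the bound for each step. We assume an independence oracle and unit-cost real arithmetic and sampling.

\begin{proposition}
For $b\in(0,1]$ and $\eps\in(0,1)$, each matroid has a monotone $(b,\,\kappa-3\eps,\,O(\eps^{-2}\log(2r)))$-DCRS that takes time $\mathrm{poly}(n,1/\eps)$ per step. Its recourse on increasing inputs is $O(\eps^{-1})$.
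\end{proposition}
\begin{proof}
Use the parameters of Section~\ref{sec:params}.

\emph{Estimating the heights.} Fix $\vx\in b\cdot P_\cM$ and define
\[
\Phi(\vh)_e:=\max\Big\{0,\ \frac{h_e+\gamma-q_e(\vx,\vh)}{1+\eta}\Big\}.
\]
By Lemma~\ref{lem:least}, $\vh(\vx)$ is a fixed point of $\Phi$. We show that $\Phi$ is a contraction by Blackwell's argument \cite{Bla65}. By Observation~\ref{obs:q}, $\Phi$ preserves the coordinate-wise order. Adding the same constant to all heights does not change $q_e$. So if $a=\|\vh-\vh'\|_\infty$, then $\Phi(\vh')\le\Phi(\vh+a\mathbf 1)\le\Phi(\vh)+\frac{a}{1+\eta}\mathbf 1$. By symmetry, $\|\Phi(\vh)-\Phi(\vh')\|_\infty\le a/(1+\eta)$.

Apply $\Phi$ for $J$ rounds starting from $0$, each time replacing every $q_e$ by the average of $K$ fresh trials. The trials use their own offsets. The expected $\ell_\infty$ distance $d_j$ to $\vh(\vx)$ after $j$ rounds satisfies $d_0\le\ell$ and $d_{j+1}\le(d_j+n/\sqrt K)/(1+\eta)$. Hence $d_J\le\ell(1+\eta)^{-J}+n/(\eta\sqrt K)$. With $J$ and $K$ polynomial in $n$ and $1/\eps$, we obtain an estimate $\vg$ with $\E\|\vg-\vh(\vx)\|_1\le\eps$.

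\emph{The scheme.} Keep a reference point $\vy^t$ and an estimate $\vg^t$ of $\vh(\vy^t)$, starting with $\vy^0=0$ and $\vg^0=\vh(0)=0$. If $\|\vx^t-\vy^{t-1}\|_1\le\eps$, leave both unchanged. Otherwise set $\vy^t=\vx^t$ and compute a new estimate. Then run greedy on $R^t$ with priorities $p_e(\vg^t)$. Feasibility and monotonicity hold as before.

\emph{Balance.} The function $q_e$ is also $1$-Lipschitz in $\vx$ for the $\ell_1$ norm, as one sees by coupling the samples. Thus $\E[q_e(\vx^t,\vg^t)]\ge q_e(\vy^t)-2\eps\ge\kappa-3\eps$.

\emph{Recourse.} Consider the set $C$ in the proof of Lemma~\ref{lem:step}. It is empty unless the reference point moves. If it moves at time $t$, then $\vx^t=\vy^t$ and $\|\vx^{t-1}-\vy^{t-1}\|_1\le\eps<\|\vy^t-\vy^{t-1}\|_1$, so
\begin{align*}
\E|C|\ &\le\ \E\sum_e\min(x^{t-1}_e,x^t_e)\,\min\big(1,|g^t_e-g^{t-1}_e|\big)\\
&\le\ D(\vy^{t-1},\vy^t)+3\eps\ \le\ D(\vy^{t-1},\vy^t)+3\|\vy^t-\vy^{t-1}\|_1 .
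\end{align*}
Apart from repetitions, the reference points form a subsequence of the input. So they move no more than the input does in total, and they increase if the input does. Applying Lemma~\ref{lem:stable} and \eqref{eq:inc} to them gives recourse at most $14+4/\eta$ in general, and at most $14+4/\delta$ on increasing inputs.
\end{proof}

\end{document}
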